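\documentclass[journal,letterpaper,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\boldc}{\mathbf{c}}
\newcommand{\boldx}{\mathbf{x}}
\newcommand{\boldz}{\mathbf{z}}
\newcommand{\plog}{\operatorname{polylog} n}

\begin{document}
\title{Explicit Torn Paper Codes: Linear Time, Arbitrary Tearing, and Optimal Code Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The torn paper channel cuts a codeword of length $n$ between consecutive bits, independently with probability $p\sim\alpha/\log n$, and delivers the fragments without their order. Its capacity $e^{-\alpha}$ was recently attained by Liu and Raviv, with cubic-time decoding, and by Xu and Wang. Both draw the code at random and prove that its average error probability vanishes.

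We give two explicit constructions. The first, of any rate $R$, is encoded and decoded in linear time. It recovers every message from every collection of fragments whose lengths satisfy $\sum_j(N_j-\log n)^+\ge(R+\varepsilon)n$, and no code can lower this threshold to $(R-\varepsilon)n$. It therefore achieves the capacity of the torn paper channel, with maximal error probability $e^{-\Theta(n/\log n)}$, as well as the capacity under lost pieces and adversarial cuts. We then determine how many bits the torn paper channel can carry, up to $o(1)$ bits per fragment. For $p=\alpha/\log n$ the optimal rate is $e^{-\alpha}+\alpha e^{-2\alpha}\frac{\log\log n}{\log n}+O(\frac1{\log n})$. The second construction is within $o(1)$ bits per fragment of the optimum and runs in time $n\plog$.
\end{abstract}

\section{Introduction}
Suppose that a message is printed along a tape, the tape is ripped apart, and the pieces arrive in a bag. Each piece is legible, but nothing says where it came from. \emph{Torn paper coding} asks how much can be printed so that the message survives, and how quickly it can be read back. The question arises in DNA storage, where strands break, and in the forensic marking of 3D-printed objects.

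Shomorony and Vahid~\cite{SV} introduced the channel in which cuts occur independently with probability $p$, and proved that its capacity is $e^{-\alpha}$ when $p\log n\to\alpha$. Their structured scheme, and its improvement in~\cite{LR1}, locate fragments with a fixed pilot sequence and stay below capacity. Liu and Raviv~\cite{LR2} and Xu and Wang~\cite{XW} reached every fixed rate below capacity by using decoded bits as additional pilots. These codes consist of random matrices and random shifts, are tuned to the law of the fragment lengths, and are analyzed under the average error criterion. The decoder of~\cite{LR2} takes time $O(n^3)$.

Other ways of tearing have been treated separately. The capacity with lost pieces was found by random coding in~\cite{RVS}, and the capacity with substitution noise was settled in~\cite{LR3}. Bar-Lev et al.~\cite{BMYY} attain the optimal rate $1-1/a$ against an adversary whose fragments have length at least $a\log n$. Break-resilient codes~\cite{WSR,WLR} withstand $t$ arbitrary cuts, and Wang~\cite{Wang} obtains order-optimal redundancy for $t\le n^{1-\varepsilon}$.

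The present work first shows that fragments need not be located at all. We encode the message with an erasure code and use the result as the feedback table of a shift register, whose output is the codeword. Every window of about $\log n$ bits then displays an entry of the table together with its address. A fragment of length $N$ thus reveals about $N-\log n$ bits of the table, wherever it came from. This gives one explicit linear-time code that is asymptotically optimal for every way of tearing (Theorem~\ref{thm:universal}), including $\Theta(n/\log n)$ adversarial cuts.

That code keeps a fixed gap to capacity, so it is natural to ask for the best code of each length. We show that the optimal number of message bits is $\Phi+o(n/\log n)$, where $\Phi$ is given in Definition~\ref{def:phi}. There are $\Theta(n/\log n)$ fragments, so the uncertainty is $o(1)$ bits per fragment. For $p=\alpha/\log n$,
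\[
\frac{\Phi}{n}=e^{-\alpha}+\alpha e^{-2\alpha}\,\frac{\log\log n}{\log n}+O\Big(\frac1{\log n}\Big),
\]
so the optimal rate approaches capacity from above. Theorem~\ref{thm:converse} is the converse, and Theorem~\ref{thm:optimal} attains it with an explicit code that runs in time $n\plog$. Unlike the first code, this one depends on $p$ and is guaranteed only under the average error criterion. We make no attempt to optimize constants in either construction.

Section~\ref{sec:def} defines the problem and reviews earlier methods and the tools we need. Section~\ref{sec:fsr} gives the first construction, and Section~\ref{sec:converse} proves the converse. Sections~\ref{sec:predict}--\ref{sec:rate} present and analyze the second construction.

\section{Problem Definition and Previous Results}\label{sec:def}
\subsection{The torn paper channel}
Logarithms are base two, $L\triangleq\lceil\log n\rceil$, and $w\triangleq\lceil\log L\rceil$. We write $\plog$ for a quantity bounded by a fixed power of $L$, and assume throughout that $n$ is sufficiently large. A code with $M$ messages consists of an encoder into $\{0,1\}^n$ and a decoder. It is \emph{explicit} if both are deterministic algorithms whose preprocessing, if any, is deterministic and takes polynomial time. Running times refer to a RAM with $O(\log n)$-bit words.

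\begin{definition}
A \emph{tearing pattern} $\cP$ is a set of disjoint subintervals of $\{1,\dots,n\}$, which need not cover it. When $\boldx$ is sent, the decoder receives the multiset of the oriented substrings of $\boldx$ on these intervals, called \emph{fragments}. Let
\[
U(\cP)\triangleq\sum_{I\in\cP}(|I|-L)^+ .
\]
\end{definition}

In the \emph{torn paper channel}, each of the $n-1$ gaps between consecutive bits is cut independently with probability $p=p_n$, and all fragments are received. We assume that $p\log n\to\alpha\in(0,\infty)$, and in statements about running time that $p$ is a rational number with $O(\log n)$ digits. Let $M^*(n,\varepsilon)$ be the largest number of messages of a code whose average error probability on this channel is at most $\varepsilon$.

\begin{definition}\label{def:phi}
Let $\ell\triangleq L+w^4$, and call a fragment \emph{long} if it has at least $\ell$ bits. When an infinite sequence is torn, each fragment is long with probability $\theta\triangleq(1-p)^{\ell-1}$. Let $N$ be the length of a long fragment, and let the \emph{spacing} $G\ge0$ be the total length of the fragments between two successive long ones. With $H$ denoting entropy, set
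\[
K\triangleq np\theta,\qquad \nu\triangleq\bE N=\ell-1+\frac1p,\qquad
\Phi\triangleq K\Big(\nu-\log\frac Ke-H(G)\Big).
\]
\end{definition}

There are about $K$ long fragments. The three terms of $\Phi$ account for their bits, their unknown order, and their unknown spacings. Successive lengths and spacings are independent. We will use that $\theta\to e^{-\alpha}$, that $\bE N+\bE G=1/(p\theta)$ by Wald's identity, and that $N$ and $G$ have second moments $O(L^2)$ and hence entropies $O(w)$.

\begin{lemma}\label{lem:expand}
$\Phi=n(1-p)^{\log n}+np(1-p)^{2\log n}\log\log n+O(n/\log n)$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\subsection{The successive methods of Liu and Raviv and of Xu and Wang}
Both~\cite{LR2} and~\cite{XW} divide the positions into a constant number of periodic levels, each carrying a shifted random linear code. Once a fraction $u$ of the positions is known, fragments longer than about $(\log n)/u$ can be located, and they suffice to decode the next level. The total rate is a Riemann sum for $e^{-\alpha}$.

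Our first construction works differently. Our second keeps from these papers the idea of decoding in stages with the help of bits already recovered, and keeps the random shift of~\cite{SV}. It replaces the location of fragments by a prediction of the next bit.

\subsection{Coding tools}
\begin{lemma}[Alon and Luby~\cite{AL}]\label{lem:AL}
For all constants $\rho>1$ and $\delta>0$ there is $b_0$ such that, for every fixed multiple $b$ of $b_0$, there are explicit codes that map $k$ symbols of $\{0,1\}^b$ to $\lceil\rho k\rceil$ symbols and recover the message from any $(1+\delta)k$ of these, given with their indices. Encoding and decoding take time $O(k)$.
\end{lemma}

\begin{lemma}[Polar codes~\cite{Arikan,MHU,TV}]\label{lem:polar}
There are absolute constants $c_0>0$ and $Q_0$ with the following property. Let $W$ be a binary memoryless symmetric channel with finitely many outputs, rational transition probabilities and capacity $I(W)$, and let $Q\ge Q_0$ be a power of two. Some binary linear code of length $Q$ and rate at least $I(W)-Q^{-c_0}$ has error probability at most $6/Q$ on $W$, for every codeword. It is constructed, encoded and decoded deterministically in time polynomial in $Q$ and the description length of $W$.
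\end{lemma}
\begin{proof}
Appendix~\ref{app} derives this form from~\cite{MHU}.
\end{proof}

\begin{lemma}[Bazzi~\cite{Bazzi}]\label{lem:bazzi}
There is an absolute constant $C$ such that if $t\ge C\log^2(m/\gamma)$, then the probabilities that a CNF formula with $m$ clauses is satisfied by $t$-wise independent fair bits and by independent fair bits differ by at most $\gamma$.
\end{lemma}

We also use that Reed--Solomon codes of length at most $n$, with symbols of $\plog$ bits, can be encoded and decoded up to half their distance in time $n\plog$~\cite{Justesen}.

\section{Shift-Register Codes for Arbitrary Tearing}\label{sec:fsr}
The construction combines invertible shift registers~\cite{Golomb} with a principle familiar from fountain codes~\cite{Luby}, in which each packet says which code symbol it carries. Here the preceding bits of the codeword serve as that label. Protecting a successor relation with an outer code is also the idea behind~\cite{WSR}. The parameters introduced in this section are local to it.

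\subsection{Encoding}
Fix $R,\varepsilon\in(0,1)$, and let $\delta\triangleq\varepsilon/8$ and $F\triangleq\lceil5/\delta\rceil$. Apply Lemma~\ref{lem:AL} with $\rho=2/(\delta R)$, and choose a symbol size $b\ge F$. Let $g\triangleq\lfloor L/(4b)\rfloor$ and $B\triangleq Fg$, so that $Bb\ge L/\delta$.

\begin{definition}
A \emph{row} is a sequence of symbols $s_0,\dots,s_{B-1}\in\{0,1\}^b$. It is written as the concatenation of the $F$ \emph{frames}
\[
0^{b+1}\,1\,\langle j\rangle\,1\,s_{jg}\,1\,s_{jg+1}\,1\cdots s_{jg+g-1}\,1,\qquad 0\le j<F,
\]
where $\langle j\rangle$ is the $b$-bit representation of $j$.
\end{definition}

Let $m$ be the least number of written rows whose total length is at least $n$. Then $m=\Theta(n/L)$ and $mBb\le n$. Put $d\triangleq\lceil\log(m/\delta)\rceil$ and $h\triangleq\lceil d/b\rceil$. Since $d=L-w+O(1)$, we have $h+1\le L/b\le\delta B$, and any $h+2$ consecutive symbols of a written row span at most $(1+\delta)L$ bits. The encoder takes three steps.

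\begin{enumerate}
\item \emph{The table.} Encode the message, consisting of $k=\lceil Rn/b\rceil$ symbols, by Lemma~\ref{lem:AL}. Since $B2^d\le2Bm/\delta\le\rho k$, the first $B2^d$ code symbols fill a table
\[
f:\{0,\dots,B-1\}\times\{0,1\}^d\to\{0,1\}^b .
\]
\item \emph{The register.} Each \emph{initial state} $(s_0,\dots,s_h)$ generates a row by
\begin{equation}\label{eq:fsr}
s_t=s_{t-h-1}\oplus f(t,a_t),\qquad h<t<B,
\end{equation}
where $a_t$ consists of the first $d$ bits of $s_{t-h}\cdots s_{t-1}$. The pairs $(t,a_t)$ are the \emph{addresses} of the row.
\item \emph{Selection of rows.} Start with all addresses unmarked, and scan the initial states in lexicographic order. Accept a row if at most $\delta B$ of its addresses are marked, and then mark all of them. Stop after accepting $m$ rows, write them consecutively, and let $\boldx$ be the first $n$ bits.
\end{enumerate}

\begin{lemma}\label{lem:rows}
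For every table $f$, the scan accepts $m$ rows, and it takes time $O(n)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:fsr}, the map $(s_{t-h-1},\dots,s_{t-1})\mapsto(s_{t-h},\dots,s_t)$ is a bijection. Hence, if the initial state is uniformly random, each $a_t$ is uniform on $\{0,1\}^d$.

Suppose that the scan ends with fewer than $m$ rows. For each $t$, fewer than $m\le\delta2^d$ addresses $(t,a)$ are then marked. By averaging, some initial state generates a row with at most $\delta B$ marked addresses at the end of the scan. It had no more when it was examined, so it was accepted. But then all of its $B-h-1>\delta B$ addresses are marked, a contradiction.

There are $2^{b(h+1)}\le2^{d+2b}=O(m)$ initial states, and each takes time $O(B)$.
\end{proof}

\subsection{Decoding}
The string $0^{b+1}$ occurs in $\boldx$ only at the start of a frame, and a frame is shorter than $L/3$. A fragment of length at least $L$ therefore contains a whole frame. The number $j$ in this frame determines the position of each bit of the fragment within its row, although not which row that is.

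Whenever such a fragment contains $s_{t-h-1},\dots,s_t$ from one row, the decoder computes $a_t$ and records
\[
f(t,a_t)=s_t\oplus s_{t-h-1}.
\]
Every recorded value is correct. It then applies the decoder of Lemma~\ref{lem:AL} to the recorded entries. The total time is $O(n)$.

\begin{lemma}\label{lem:entries}
For every message and every pattern $\cP$, the decoder records at least $(U(\cP)-5\delta n)/b$ distinct entries of $f$.
\end{lemma}
\begin{proof}
Call a position of $\boldx$ \emph{fresh} if it belongs to a symbol $s_t$, $t>h$, whose address was unmarked when its row was accepted. Distinct such symbols have distinct addresses. The other positions are of four kinds:
\begin{itemize}
\item the $1$'s that follow symbols, at most $mB\le n/b\le\delta n$;
\item markers and frame numbers, $O(m)=o(n)$;
\item initial states, at most $m(h+1)b\le\delta n$;
\item symbols with previously marked addresses, at most $m\delta Bb\le\delta n$.
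\end{itemize}

Call a position \emph{deep} if a received fragment contains it, at least $(1+\delta)L$ bits before it, and at least $b$ bits after it. Fewer than $n/L$ fragments are longer than $L$, so at least $U(\cP)-\delta n-o(n)$ positions are deep. Hence at least $U(\cP)-5\delta n$ positions are both fresh and deep. The symbol containing such a position lies in one fragment with its $h+1$ predecessors, so its entry is recorded. Each symbol contains $b$ positions.
\end{proof}

\subsection{Rate calculation and reliable decoding}
The matching bound is a count of outputs, in the spirit of the converse in~\cite{SV}.

\begin{lemma}\label{lem:count}
Over all words $\boldx$ and all patterns with $U(\cP)\le u$, there are at most $2^{u+O(nw/L)}$ outputs.
\end{lemma}
\begin{proof}
There are at most $2n/L^3$ strings shorter than $L-3w$, and each has multiplicity at most $n$. This gives $2^{O(n/L^2)}$ possibilities. There are $r\le2n/L$ other fragments. Specify the multiset of their $L$-bit prefixes, padded with zeros if necessary, in at most $\binom{2^L+r}{r}$ ways. Order the fragments by prefix and specify their lengths, in at most $\binom nr$ ways. Finally give the at most $u$ remaining bits. Both binomial coefficients are $2^{O(nw/L)}$.
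\end{proof}

\begin{theorem}\label{thm:universal}
Fix $R,\varepsilon\in(0,1)$. There is an explicit code with at least $2^{Rn}$ messages, encoded and decoded in time $O(n)$, that recovers every message from every pattern with $U(\cP)\ge(R+\varepsilon)n$. Conversely, for any code with at least $2^{Rn}$ messages and any pattern with $U(\cP)\le(R-\varepsilon)n$, at most a $2^{-\varepsilon n/2}$ fraction of the messages is recovered.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:rows} and~\ref{lem:entries}, encoding succeeds and the decoder records at least $(R+3\delta)n/b\ge(1+\delta)k$ entries, which suffices by Lemma~\ref{lem:AL}. The converse follows from Lemma~\ref{lem:count}, since each output is decoded to one message.
\end{proof}

\begin{corollary}\label{cor:universal}
The codes of Theorem~\ref{thm:universal} have the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\Alph{enumi})}
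\item If $\cP$ is random, independent of the message, and $U(\cP)/n\to C$ in probability, then the capacity is $C$, and the codes achieve every rate below it with vanishing maximal error probability. Pieces may be lost, and the law of $\cP$ need not be known.
\item On the torn paper channel, they achieve every rate $R<e^{-\alpha}$ with maximal error probability $e^{-\Omega(n/\log n)}$. Every code of fixed positive rate has average error probability at least $e^{-O(n/\log n)}$.
\item Let $\tau>0$, $\sigma\ge0$ and $\tau+\sigma<1$. Suppose that an adversary who sees the codeword makes at most $\tau n/\log n$ cuts and discards fragments of total length at most $\sigma n$. The zero-error capacity is $1-\tau-\sigma$, and the codes achieve every rate below it.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (A) is immediate. For (B), $U$ counts the windows of $L+1$ positions that contain no cut, so $\bE U=(n-L)(1-p)^L=(e^{-\alpha}+o(1))n$. Divide the gaps into groups of $\lfloor L/3\rfloor$ consecutive ones. Changing one group changes $U$ by $O(L)$, so McDiarmid's inequality gives $\Pr(U<(R+\varepsilon)n)\le e^{-\Omega(n/L)}$ when $R+\varepsilon<e^{-\alpha}$. On the other hand, with probability at least $e^{-O(n/L)}$ every complete group contains a cut. Then $U=0$, and the converse part of Theorem~\ref{thm:universal} applies.

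In (C), we always have $U\ge(1-\sigma)n-(\tau n/\log n+1)L=(1-\tau-\sigma-o(1))n$. The adversary attains this value by discarding a final piece of length $\lfloor\sigma n\rfloor$ and cutting the rest into nearly equal pieces.
\end{proof}

\section{An Upper Bound on the Code Size}\label{sec:converse}
We return to the torn paper channel. A decoder that knows the codeword can usually locate the long fragments as well. The output must therefore describe both the message and these locations, which improves on simply counting outputs. This argument fails for codewords with many repeated windows, but their outputs turn out to be compressible.

View the cuts as the beginning of an infinite tearing. Let $N_j$ be the length of the $j$th long fragment and $G_j$ the spacing before it. The long fragments that end before position $n$ are called \emph{main}. If there are $k$ of them, their \emph{layout} is $(G_j,N_j)_{j\le k}$. Write $P_N$ and $P_G$ for the laws of $N$ and $G$.

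\begin{definition}\label{def:typical}
A tearing is \emph{typical} if the following hold.
\begin{enumerate}
\item No received fragment is longer than $L^3$.
\item At most $nw^5/L^2$ received fragments have length in $[L-3w,\ell)$.
\item The quantities $k$, $\sum_{j\le k}N_j$, $-\sum_{j\le k}\log P_N(N_j)$ and $-\sum_{j\le k}\log P_G(G_j)$ are within $n^{2/3}$ of $K$, $K\nu$, $KH(N)$ and $KH(G)$, respectively.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:typical}
The tearing is typical with probability $1-o(1)$. The outputs of all words under typical tearings form a set $\cY$ with
\[
\log|\cY|\le\Phi+K\big(H(N)+H(G)\big)+o(n/L).
\]
\end{lemma}
\begin{proof}
The first condition fails with probability at most $n(1-p)^{L^3}$. The second follows from Markov's inequality, as the expected count is $O(nw^4/L^2)$. For the third, $P_G(g)\ge\theta p^g$, so the variables $N_j$, $G_j$, $\log P_N(N_j)$ and $\log P_G(G_j)$ have second moments $\plog$. By Kolmogorov's inequality, with probability $1-o(1)$ all their partial sums up to index $n$ are within $n^{0.6}$ of their means. Since $\bE(N+G)=n/K$, this gives $k=K+O(n^{0.6})$, and the other three estimates follow.

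We now describe an output. The last fragment costs $\plog$ bits. Those shorter than $L-3w$ cost $O(n/L^2)$ bits, as in Lemma~\ref{lem:count}. With $J=\lfloor nw^5/L^2\rfloor$, those of length in $[L-3w,\ell)$ cost $\log\binom{2^\ell+J}{J}=O(Jw^4)=o(n/L)$ bits.

For the main fragments, first give $k$ and the multiset of their $L$-bit prefixes. This costs
\[
\log\frac{(2^L+k)^k}{k!}+O(L)\le kL-K\log\frac Ke+o(n/L)
\]
bits. Order the fragments by prefix, breaking ties arbitrarily. Their sequence of lengths has probability at least $2^{-KH(N)-n^{2/3}}$ under $P_N^{\otimes k}$, so it costs $KH(N)+o(n/L)$ bits. Last, give the remaining $\sum_jN_j-kL$ bits verbatim. The total is $K\nu-K\log(K/e)+KH(N)+o(n/L)$.
\end{proof}

Call a position $i$ of $\boldx$ \emph{repeated} if the window of length $\ell$ starting at $i$ also starts at an earlier position, and let $\pi(i)$ be the nearest such position. The map $\pi$ is injective. Call $\boldx$ \emph{repetitive} if it has at least $n/w^2$ repeated positions. The next lemma uses pointers as in Lempel--Ziv compression~\cite{ZL}.

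\begin{lemma}\label{lem:repetitive}
There is a set $\cY'$ with $|\cY'|\le2^\Phi$ that contains the output with probability $1-o(1)$, uniformly over repetitive words $\boldx$.
\end{lemma}
\begin{proof}
Choose $\Omega(n/(Lw^2))$ repeated positions in $(L,n-2L^3)$ at mutual distance at least $2\ell$. Call a chosen $i$ \emph{intact} if there is no cut inside $[i-L,i+\ell-1]$ or inside $[\pi(i),\pi(i)+\ell-1]$. This has probability at least $(1-p)^{3\ell}=\Omega(1)$. Since $\pi$ is injective, each of these events is independent of all but $O(L^2)$ others. By Chebyshev's inequality, with probability $1-o(1)$ the tearing is typical and at least $r=\lceil cn/(Lw^2)\rceil$ positions are intact, for a constant $c>0$.

Take $r$ intact positions. Their windows are disjoint, and each lies in a main fragment, after its first $L$ bits. The windows at the positions $\pi(i)$ also lie in main fragments. Modify the description in Lemma~\ref{lem:typical} by omitting the $r\ell$ bits of the $r$ windows. In their place, specify where these windows start in the concatenation of the ordered main fragments, using $\log\binom nr=O(rw)$ bits, and where their earlier copies start, using $rL$ bits.

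Each omitted bit now points to a bit that is earlier in $\boldx$. Following the pointers thus ends at a bit that was given, so the description determines the output. It is shorter by $r(w^4-O(w))=\Omega(nw^2/L)$ bits, whereas $K(H(N)+H(G))=O(nw/L)$.
\end{proof}

\begin{theorem}\label{thm:converse}
For every fixed $\varepsilon\in(0,1)$, $\log M^*(n,\varepsilon)\le\Phi+o(n/\log n)$.
\end{theorem}
\begin{proof}
Consider a code with $M$ messages and average error probability at most $\varepsilon$. We bound the sum over messages of the probability of correct decoding. By Lemma~\ref{lem:repetitive}, the messages with repetitive codewords contribute at most $2^\Phi+o(M)$.

Let $\boldx$ be a codeword that is not repetitive. Fewer than $2n/w^2$ of its positions start an $\ell$-window that occurs more than once in $\boldx$. Call a main fragment \emph{ambiguous} if it starts at such a position. Their expected number is at most $2np/w^2+1$. Hence, with probability $1-o(1)$, the tearing is \emph{good}: it is typical and has at most $n/(Lw^{3/2})$ ambiguous fragments. The intervals of these fragments can then be specified with $O(n/(L\sqrt w))=o(n/L)$ bits.

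Consider the pairs (message, layout) for which the codeword is not repetitive and some good tearing with this layout leads to correct decoding. Choose one such tearing for each pair, and record its output and the intervals of its ambiguous fragments. This record determines the pair. Indeed, the decoder returns the message, and hence $\boldx$. The remaining main fragments are the received long fragments whose first $\ell$ bits occur exactly once in $\boldx$ and which do not end at $n$, so they can be located. There are thus at most $|\cY|2^{o(n/L)}$ pairs.

By typicality, each of these layouts has probability at most
\[
\prod_{j\le k}P_N(N_j)P_G(G_j)\le2^{-K(H(N)+H(G))+2n^{2/3}}.
\]
By Lemma~\ref{lem:typical}, the messages under consideration contribute at most $2^{\Phi+o(n/L)}+o(M)$. Altogether, $(1-\varepsilon-o(1))M\le2^{\Phi+o(n/L)}$.
\end{proof}

\section{Sequential Prediction from Fragments}\label{sec:predict}
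To attain $\Phi$, the decoder must use more than the content of each fragment. It must exploit the end of one fragment to guess where the next begins, and must set aside fragments that it has already used. We do the first with a predictor, and the second by dividing the codeword into $L$ segments that are decoded in order.

From now on, a \emph{row} is an interval of $P\triangleq L^3$ positions. Let $\kappa\triangleq L-4w$. A \emph{window} of a row is a substring of length $\kappa$. A \emph{dictionary} $\cD$ is a multiset of strings of length at least $\ell$. The \emph{key} of such a string is its first $\kappa$ bits, and the \emph{bucket} $\cD(u)$ consists of the members with key $u$.

\begin{definition}\label{def:predictor}
Given $\cD$, consider the following random source. It first emits $r$ fair bits, where $r\ge0$ has probability $p(1-p)^r$. It then repeats three steps:
\begin{enumerate}
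\item emit a string $u$ of $\kappa$ fair bits;
\item if $\cD(u)$ is nonempty, choose a uniformly random member and emit its remaining bits;
\item draw $G$ from $P_G$ and emit $G$ fair bits.
\end{enumerate}
Let $q_\cD(v)>0$ be the probability that the emitted sequence begins with $v$. Given the first $j-1$ bits $v$ of a row, the \emph{predictor} guesses the bit $a$ that maximizes $q_\cD(va)/q_\cD(v)$, choosing $0$ in a tie. Its \emph{confidence} $\gamma$ is this maximum, rounded down to a multiple of $1/(2P)$. The \emph{noise} at position $j$ is $(\gamma,\xi)$, where $\xi=1$ if the guess is wrong and $\xi=0$ otherwise.
\end{definition}

The prediction depends only on $v$ and the buckets of its windows. Dynamic programming over the positions at which the steps begin computes it in time polynomial in $P$ and the total size of those buckets.

We first analyze the predictor in an idealized model. For $1\le s\le L$, let $K_s\triangleq K(L-s+1)/L$, which is about the number of long fragments that start in segment $s$ or later.

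\begin{definition}\label{def:model}
In \emph{model $s$}, a two-sided infinite sequence of fair bits is cut independently with probability $p$ at each gap, and the row is positions $1,\dots,P$. The dictionary contains the row's \emph{own} fragments, which are the long fragments that start in it. It also contains a Poisson number, with mean $K_s$, of independent uniformly random strings with lengths drawn from $P_N$. Let $\mu_{s,j}$ be the law of the noise at position $j$. Let $W_{s,j}$ be the symmetric channel that maps a bit $a$ to $(\gamma,a\oplus\xi)$, where $(\gamma,\xi)\sim\mu_{s,j}$.
\end{definition}

\begin{lemma}\label{lem:capacity}
Uniformly in $s$,
\[
\sum_{j=1}^PI(W_{s,j})\ge Pp\theta\big(\nu-\log K_s-H(G)-O(1/L)\big).
\]
\end{lemma}
\begin{proof}
We have $I(W_{s,j})=1-H(\xi\mid\gamma)$. Bound $H(\xi\mid\gamma)$ by the cross entropy with the law that gives $\xi=0$ probability $\gamma$. Rounding the confidence down costs $O(1/P)$ when the guess is right and nothing when it is wrong. Summing over $j$, and writing $v$ for the content of the row,
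\begin{equation}\label{eq:cross}
\sum_{j=1}^PI(W_{s,j})\ge P-\bE[-\log q_\cD(v)]-O(1).
\end{equation}

Now $q_\cD(v)$ is at least the probability of the run of the source that follows the true tearing. In this run, $r$ is the number of bits before the first long fragment that starts at a positive position. Its contribution to $-\log q_\cD(v)$ is $r-\log(p(1-p)^r)$, which has expectation $O(L)$. Each own fragment, with key $u$ and followed by spacing $G$, contributes at most
\[
\kappa+\log|\cD(u)|-\log P_G(G)+G .
\]
Each position starts a long fragment with probability $p\theta$. Given that it does, the following spacing has law $P_G$, and $\bE|\cD(u)|\le1+(P+K_s)2^{-\kappa}$. Since $K_s2^{-\kappa}=\Omega(L^2)$, Jensen's inequality gives $\kappa+\bE\log|\cD(u)|\le\log K_s+O(L^{-2})$. Therefore
\[
\bE[-\log q_\cD(v)]\le Pp\theta\big(\log K_s+H(G)+\bE G\big)+O(L).
\]
Substitute this into~\eqref{eq:cross}, and use $p\theta\,\bE G=1-p\theta\nu$ and $Pp\theta=\Theta(L^2)$.
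\end{proof}

\section{Encoding and Decoding}\label{sec:enc}
Fix $A\ge1$, and let $Q$ be the least power of two with $Q\ge L^{A+7}$ and $Q^{-c_0}\le L^{-2}$. Thus $Q=\plog$.

\subsection{Encoding}
The message consists of a \emph{payload} and a \emph{seed} $(\sigma',\sigma'')$ of $\plog$ bits. Since the message is uniform, its seed supplies all the randomness we need, and the encoder itself is deterministic. Sending a short seed inside the codeword follows Guruswami and Smith~\cite{GS}.

The codeword consists of a header, a buffer of $P$ positions, $L$ segments of equal length, and a final buffer of between $P$ and $\plog$ positions. Each segment is divided into groups of $2Q$ consecutive rows. The even rows of a group form one \emph{block}, and the odd rows another. We regard a block as a $Q\times P$ array.

\begin{enumerate}
\item \emph{The header.} For each index $i$ of the seed, write $L^2$ copies of the packet $0^{3L}\,1\,\langle i\rangle\,\sigma_i\,1$, where $\langle i\rangle$ has a fixed length of $O(w)$ bits and $\sigma_i$ is the $i$th seed bit.

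\item \emph{The column codes.} For each $s$ and $j$, use $\sigma''$ to draw $\plog$ samples from $\mu_{s,j}$, and let $\hat\mu_{s,j}$ be their empirical law. A sample requires only the row, its own fragments, and the buckets of its windows. The additional strings in distinct buckets are independent, and their number in each is Poisson with mean $\plog$. Hence a sample can be drawn, to within total variation $n^{-2}$, with $\plog$ time and fair bits.

The noise takes $O(P)$ values. By Hoeffding's inequality, with probability $1-O(1/n)$ every $\hat\mu_{s,j}$ is within total variation $Q^{-2}$ of $\mu_{s,j}$. We then call $\sigma''$ \emph{accurate}. Column $j$ of each block in segment $s$ uses the code of Lemma~\ref{lem:polar} for the channel with noise law $\hat\mu_{s,j}$.

If $\sigma''$ is accurate, continuity of entropy shows that this code has rate at least $I(W_{s,j})-2L^{-2}$. By Lemma~\ref{lem:capacity}, a block of segment $s$ can then carry
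\begin{equation}\label{eq:ks}
k_s\triangleq\big\lfloor QPp\theta\big(\nu-\log K_s-H(G)-1/w\big)\big\rfloor=\Theta(QP)
\end{equation}
bits. It suffices to evaluate the inner bracket to accuracy $1/L$. If the dimensions fall short, the encoder sends the zero word and we count an error.

\item \emph{The outer codes.} Split the payload among the segments. In segment $s$, use a Reed--Solomon code over $\mathbb F_{2^{k_s}}$ with one symbol per block and rate $1-L^{-2}$, rounding the dimension up. It corrects errors in a $1/(3L^2)$ fraction of the blocks. Encode each symbol with the column codes. Together with zeros in the buffers, this gives a word $\boldc$ that does not depend on $\sigma'$.

\item \emph{The mask.} Interpret $\sigma'$ as a polynomial of degree less than $t$ over $\mathbb F_{2^L}$, and take one bit of its value at each of $n$ distinct points. The resulting word $\boldz$ consists of $t$-wise independent fair bits. The value $t=\plog$ is fixed in Lemma~\ref{lem:simulation}. Outside the header, send $\boldx=\boldc\oplus\boldz$.
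\end{enumerate}

\subsection{Decoding}
The decoder first reads the seed from complete packets. The string $0^{3L}$ occurs in the header only at the start of a packet, and it occurs elsewhere with probability at most $n2^{-3L}$. Each packet is uncut with probability $\Omega(1)$, independently of the others. Hence the seed is recovered with probability $1-O(1/n)$, and with it the mask and the column codes.

The segments are then decoded in order. At the start of segment $s$, the decoder knows the prefix of $\boldx$ that precedes it, and proceeds as follows.
\begin{enumerate}
\item Form the dictionary $\cD_s$ of all received long fragments whose first $\ell$ bits do not occur in the known prefix.
\item In each block, process the columns $j=1,\dots,P$ in order. Run the predictor on each of the $Q$ rows, add the mask to the guesses, and pass the results and confidences to the decoder of the column code. Re-encode and add the mask to obtain column $j$ of $\boldx$. Abandon the block if a required bucket has more than $Z\triangleq Q^2P(1+n2^{-\kappa})=\plog$ members, or a member longer than $P$.
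\item Decode the Reed--Solomon code, and re-encode to obtain the segment.
\end{enumerate}

\section{Rate Calculation and Reliable Decoding}\label{sec:rate}
\subsection{The channel seen by a column}
If all earlier decisions are correct, the decoder of a column sees its codeword through the predictor's noise. We show that this noise is almost memoryless and almost has the law of the model. We use repeatedly that two strings of $\kappa$ fair bits at distinct locations, even overlapping ones, agree with probability $2^{-\kappa}=\plog/n$.

\begin{lemma}\label{lem:simulation}
For a suitable $t=\plog$ the following holds. Fix the payload, an accurate $\sigma''$, a block in segment $s$, and a column $j$. Suppose that $\cD_s$ is formed from the true prefix and that the predictor is given the true earlier bits of each row. Then, over $\sigma'$ and the cuts, the $Q$ noises of column $j$ are within total variation $O(1/Q)$ of $\mu_{s,j}^{\otimes Q}$, and the block is abandoned with probability $O(1/Q)$.
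\end{lemma}
\begin{proof}
The \emph{view} of the block consists of the contents of its rows and the buckets of all their windows. It determines the noises. Let $\cD^*$ consist of the long fragments that start in segment $s$ or later. With probability $1-o(1/n)$, no fragment is longer than $P$.

\emph{Step 1: $\cD_s$ and $\cD^*$ give the same view.} Take $t\ge3\ell$ and fix the cuts. The two dictionaries can differ in two ways. First, $\cD_s$ may contain one long fragment that starts in the last $\ell-1$ positions of the known prefix. These positions are masked, so its key is a window of the block with probability at most $QP2^{-\kappa}$.

Second, $\cD_s$ omits the members of $\cD^*$ whose first $\ell$ bits occur in the prefix. Consider a window of the block starting at $i$, a member of $\cD^*$ starting at $i'$, and a substring of length $\ell$ of the prefix. This substring involves at most two seed bits of the header, which we may treat as constants at the cost of a factor of $4$ in a union bound. The member begins with this substring with probability $2^{-\ell}$. If $|i-i'|\ge\ell$, its key equals the window with a further probability $2^{-\kappa}$. Hence the view is affected with probability at most
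\[
4QP\,n2^{-\ell}\,(2\ell+n2^{-\kappa})\le2^{-w^4}\plog\le1/Q .
\]

\emph{Step 2: for a fully random mask, the view under $\cD^*$ is within total variation $n^{-1/3}$ of $Q$ independent views from model $s$.} If no fragment is longer than $P$, a row and its own fragments are determined by the bits of that row, the next $P$ bits, and the gaps immediately before these bits. The rows of a block are not adjacent. Up to a negligible total variation, these $Q$ objects are therefore independent and distributed as in the model.

Call a fragment \emph{near} if it meets a row of the block, and \emph{far} otherwise. Except with probability $\plog/n$, the windows of the block are distinct, and no near fragment has as its key a window that starts elsewhere than the fragment does. The same holds in the model.

Condition on the cuts and on the contents of the near fragments. The far members of $\cD^*$ are independent uniform strings, and each has its key among the windows with probability at most $QP2^{-\kappa}$. Let $n_d$ be the number of far members of length $d$. By Le Cam's inequality~\cite{LeCam}, those that enter the view are within total variation $n(QP2^{-\kappa})^2$ of a Poisson process. In this process, each string of length $d$ whose key is a window appears with mean $n_d2^{-d}$. In the model, its mean is $K_sP_N(d)2^{-d}$. The two Poisson processes are within total variation
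\[
QP2^{-\kappa}\sum_d|n_d-K_sP_N(d)| .
\]
For $d\le P$, $n_d$ has mean $K_sP_N(d)\pm\plog$. It is a sum of at most $n$ indicators, each independent of all but $O(P)$ others, so its variance is $O(nP)$. The terms with $d>P$ are negligible. Averaging over the cuts thus bounds the displayed distance by $n^{-1/2}\plog$.

\emph{Step 3: a $t$-wise independent mask suffices.} Fix cuts with no fragment longer than $P$. Under a fully random mask, the expected number of members of $\cD^*$ in the view is at most $QP(1+n2^{-\kappa})=Z/Q$. So there are at most $Z$ of them, except with probability $1/Q$.

A \emph{configuration} specifies the contents of the rows, the locations of the members of $\cD^*$ in the view, of which there must be at most $Z$, and their contents. There are at most $2^{QP}(2n2^P)^Z=2^{\plog}$ configurations, and they are disjoint events. Since $\boldc$ is fixed, each is a CNF formula in the bits of $\boldz$ with $O(nQP)$ clauses. It has a unit clause for each specified bit and, for every other member of $\cD^*$ and every window, a clause saying that the key differs from the specified window.

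By Lemma~\ref{lem:bazzi}, we can choose $t=\plog$ so that replacing the fully random mask by $\boldz$ changes the probabilities of all configurations by at most $1/n$ in total. The law of the view then changes by $O(1/Q)$, and the view still contains at most $Z$ fragments with probability $1-O(1/Q)$. Combining the three steps proves the lemma.
\end{proof}

\subsection{Rate calculation}
\begin{proposition}\label{prop:time}
The encoder and decoder of Section~\ref{sec:enc} run in time $n\plog$.
\end{proposition}
\begin{proof}
The header and the column codes take time $\plog$, and each mask bit takes time $\plog$. Each of the $L$ dictionaries is formed and indexed by sorting $O(n)$ strings of length $\ell$. Each block takes time $\plog$, since large buckets cause it to be abandoned. The $L$ Reed--Solomon codes take time $n\plog$.
\end{proof}

\begin{theorem}\label{thm:optimal}
Let $p\log n\to\alpha\in(0,\infty)$. For every fixed $A\ge1$, there is an explicit code for the torn paper channel with $\log M\ge\Phi-o(n/\log n)$, average error probability at most $(\log n)^{-A}$, and encoding and decoding time $n\plog$. For every fixed $\varepsilon\in(0,1)$,
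\[
\log M^*(n,\varepsilon)=\Phi+o(n/\log n).
\]
In particular, if $p=\alpha/\log n$, then both the optimal rate and the rate of this code are
\[
e^{-\alpha}+\alpha e^{-2\alpha}\,\frac{\log\log n}{\log n}+O\Big(\frac1{\log n}\Big).
\]
\end{theorem}
\begin{proof}
Fix the payload and an accurate $\sigma''$. Call a block \emph{bad} if, when the true prefix and the true earlier columns are supplied, it is abandoned or one of its columns is decoded incorrectly. The laws $\mu_{s,j}^{\otimes Q}$ and $\hat\mu_{s,j}^{\otimes Q}$ are within total variation $1/Q$. By Lemmas~\ref{lem:polar} and~\ref{lem:simulation}, each block is therefore bad with probability $O(P/Q)$. By Markov's inequality and a union bound, the probability that some segment has more than a $1/(3L^2)$ fraction of bad blocks is $O(L^3P/Q)=O(L^{-A-1})$.

If this does not happen and the seed is recovered, induction over segments and columns shows that the actual decoder is correct. Adding the probability $O(1/n)$ that the seed is inaccurate or is not recovered gives the bound on the error probability.

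Each segment has length $n/L-O(\plog)$. By~\eqref{eq:ks}, the number of payload bits is at least
\[
\frac{np\theta}{L}\sum_{s=1}^L\Big(\nu-\log K_s-H(G)-\frac1w\Big)-O\Big(\frac n{L^2}\Big).
\]
By Stirling's formula,
\[
\frac1L\sum_{s=1}^L\log K_s=\log K+\frac1L\log\frac{L!}{L^L}=\log\frac Ke+O\Big(\frac wL\Big).
\]
The payload thus has at least $\Phi-O(K/w)=\Phi-o(n/\log n)$ bits. The running time is Proposition~\ref{prop:time}. The remaining statements follow from Theorem~\ref{thm:converse} and Lemma~\ref{lem:expand}.
\end{proof}

\appendices
\section{Omitted proofs}\label{app}
\begin{proof}[Proof of Lemma~\ref{lem:expand}]
We have $P_G(0)=\theta$. For $g\ge1$ we have $P_G(g)\le p$, since $G=g$ requires a cut at a prescribed gap. Conditioned on $G>0$, the variable $G$ thus has mean $O(L)$ and point probabilities $O(1/L)$, so its entropy is $\log L+O(1)$. Hence $H(G)=(1-\theta)\log L+O(1)$.

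Let $\Delta\triangleq\ell-1-\log n=O(w^4)$. Then $\nu-\log K=1/p+\Delta+\log L+O(1)$, and so
\[
\Phi=n\theta(1+p\Delta)+np\theta^2\log L+O(n/L).
\]
Now substitute $\theta=(1-p)^{\log n}\big(1-p\Delta+O(p^2\Delta^2)\big)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:polar}]
By the bounds of~\cite[Remark~4 and Section~IV]{MHU}, which are uniform in $W$, there are absolute constants $c_0$ and $Q_0$ such that at least $(I(W)-Q^{-c_0})Q$ of the $Q$ synthetic channels have Bhattacharyya parameter, and hence error probability, at most $Q^{-2}$.

To find them, we quantize as in~\cite{TV}. Represent each channel as a mixture of binary symmetric channels. After each of the $\log Q$ polarization steps, round the crossover probabilities to multiples of $Q^{-4}$ and merge equal ones. This takes polynomial time. A synthetic channel uses at most $Q$ copies of a rounded channel, so each rounding changes its error probability by at most $Q^{-3}$. All error probabilities are therefore estimated to within $Q^{-2}$.

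Take as the information set the indices whose estimate is at most $2Q^{-2}$. It has the required size, and its true error probabilities are at most $3Q^{-2}$. Counting ties as errors at most doubles these probabilities and, by symmetry, makes them independent of the codeword. Successive cancellation decoding~\cite{Arikan} thus fails with probability at most $6/Q$.
\end{proof}
\end{document}
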